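\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Singular integrals without regularity]
{Singular integrals without regularity on weighted Lebesgue spaces}
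\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights $w$ such that every sublinear operator which satisfies the size estimate of singular integrals and is bounded on all $L^q$, $1<q<\infty$, is bounded on $L^p(w)$. The condition is a Carleson-type strengthening of $A_p$. Up to its limiting case it remains necessary for kernels which also satisfy H\"ormander's condition. When the operators are bounded for just one exponent, as in the theorems of Stein and of Soria and Weiss, we characterize the weights by means of a single positive operator. For powers of the distance to a closed set the three problems have the same answer, given by the Assouad dimension of the set.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We say that a sublinear operator $T$, acting on the bounded and compactly supported functions in $\rn$, satisfies the \emph{size condition} if
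\begin{equation}\label{size}
|Tf(x)|\le C\int_{\rn}\frac{|f(y)|}{|x-y|^n}\,dy\quad\text{for a.e. } x\notin\supp f.
\end{equation}
We denote by $\cS$ the class of the operators which satisfy \eqref{size} and are bounded on $L^q(\rn)$ for every $1<q<\infty$. Many of its members, like the Calder\'on-Zygmund operators (\cite{CF74}) or the homogeneous singular integrals with bounded angular part (\cite{DRF86}), are bounded on $L^p(w)$ for all $w$ in the Muckenhoupt class $A_p$. The proofs depend on additional properties, such as the regularity of the kernel or the decay of Fourier transforms.

Some weighted inequalities need nothing of this kind. E.~M.~Stein proved in \cite{St57} that an integral operator which is bounded on $L^p$ and whose kernel is $O(|x-y|^{-n})$ is bounded on $L^p(|x|^\alpha)$ for $-n<\alpha<n(p-1)$. F.~Soria and G.~Weiss extended this in \cite{SW94} to the $A_p$ weights which are essentially constant on the annuli $2^k\le |x|<2^{k+1}$, and to weak-type inequalities. Recently M.~J.~Carro and B.~J.~Park obtained in \cite{CP26} versions for Herz spaces and for multilinear operators, with the same class of weights. They discuss the natural question of whether all the $A_p$ weights are allowed, and observe that by extrapolation this would force the operator to be bounded on every $L^q$. This objection does not apply to the integral operators in $\cS$. For them they prove an inequality valid for all $w\in A_p$, but with $|Tf(x)|$ replaced by its average over the ball $B(0,|x|)$ (\cite[Theorem 1.7]{CP26}). To our knowledge the weights for which Stein's theorem holds had not been determined, either under its original hypothesis or for the class $\cS$. In this paper we solve both problems.

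For a weight $u$ and $t>0$, let $\cL_t(u)$ be the family of cubes $R$ such that $|R\cap\{u\le t\}|\ge |R|/2$. For $s>t$, let $\kappa_u(s,t)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{kappa}
\sum_{R\in\cD(Q)\cap\cL_t(u)}\frac{|R\cap\{u>s\}|^2}{|R|}\le \kappa_u(s,t)\,|Q\cap\{u>s\}|
\end{equation}
for every cube $Q$, where $\cD(Q)$ consists of $Q$ and its dyadic subcubes. We write $u\in A_\infty^\Sigma$ if there exist $r>1$, $\lambda>1$ and $C$ such that
\begin{equation}\label{cond}
\kappa_u(s,t)\le C\left(\frac ts\right)^{r}\quad\text{whenever } s\ge\lambda t.
\end{equation}
For $1<p<\infty$ we write $w\in A_p^\Sigma$ if both $w$ and $w^{1-p'}$ are in $A_\infty^\Sigma$. If only the term $R=Q$ is kept in \eqref{kappa}, these definitions give exactly $A_\infty$ and $A_p$ (Lemma \ref{ainfty}). Our main result is that \emph{all the operators in $\cS$ are bounded on $L^p(w)$ if and only if $w\in A_p^\Sigma$}. The necessity is proved in Section \ref{secnec} and the sufficiency in Section \ref{secsuf}.

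As in \cite{St57} and \cite{SW94}, we separate a local part, for which the unweighted estimate is enough, from a remainder, for which \eqref{size} is available. We do this with the level sets of the weight instead of annuli. The main difficulty is that distant levels need not be separated in space, and may interact at arbitrarily many scales. We group these scales according to the median of the weight and discard two small exceptional sets before using \eqref{size}.

In Section \ref{sechor} we consider kernels which satisfy H\"ormander's integral condition besides the size estimate. J.~M.~Martell, C.~P\'erez, and R.~Trujillo-Gonz\'alez showed in \cite{MPT05} that H\"ormander's condition alone does not lead to the usual weighted theory. We prove that the two conditions together still require \eqref{cond} with $r=1$. Thus only the limiting case of \eqref{cond} is left undecided for these operators. We also construct an integrable convolution kernel, bounded by $|x|^{-n}$, for which the $A_p$ estimates fail.

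Section \ref{secsingle} deals with the original hypothesis of Stein, the boundedness for one value of $p$. We show that his theorem holds for $w$ if and only if the positive operator
\begin{equation}\label{defP}
P_\lambda f(x)=\int_{\{y:\ \lambda w(y)<w(x)\}}\frac{|f(y)|}{|x-y|^n}\,dy
\end{equation}
is bounded on $L^p(w)$ for some $\lambda>1$. The analogous statement holds for the weak-type theorem of Soria and Weiss, including $p=1$.

In Section \ref{secdist} we take $w(x)=\dist(x,E)^\alpha$, where $E$ is any nonempty closed set of measure zero and $\alpha\ne0$. In the three problems the necessary and sufficient condition is
\begin{equation}\label{range}
-(n-\dim_A E)<\alpha<(p-1)(n-\dim_A E),
\end{equation}
where $\dim_A$ is the Assouad dimension. For $E=\{0\}$ this is the range of Stein.

\subsection*{Notation}
\begin{itemize}
\item A weight is a measurable function which is positive and finite almost everywhere. When $w$ and $p>1$ are given, $\sigma=w^{1-p'}$.
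\item Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\av{f}{E}$ is the average of $f$ over $E$ for the Lebesgue measure.
\item $If(x)$ is the integral in \eqref{size}. For a kernel $K\ge0$ we write $T_Kf(x)=\int K(x,y)f(y)\,dy$ and $[K]=\esssup K(x,y)|x-y|^n$.
\item $\|T\|_X$ is the norm of the operator $T$ on the space $X$.
\item The constants implicit in $\lesssim$ and $\sim$ may depend on the dimension, the exponents, and the weight and the operator under consideration, but not on the functions, sets, cubes, levels or auxiliary kernels.
\end{itemize}

\section{Preliminaries}\label{secpre}

The standard properties of the $A_p$ classes that we use can be found in \cite[Chapter 7]{Gr14}.

\subsection{Operators and level sets}
Our operators are defined on the space $L_c^\infty$ of bounded functions with compact support, and satisfy $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$ almost everywhere. Boundedness means that the corresponding inequality holds for $f\in L_c^\infty$. For $T_K$ with $K\ge0$ it then holds for all $f\ge 0$, by monotone convergence.

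A level set of a weight can be dense, so that we need a slightly stronger form of \eqref{size}.

\begin{lemma}\label{basic}
Let $T$ be of weak type $(q,q)$ for some $1\le q<\infty$, and let $f\in L_c^\infty$.

(a) If $\{E_j\}$ is a countable measurable partition of $\rn$, then $|Tf|\le\sum_j|T(f\chi_{E_j})|$ almost everywhere.

(b) If $T$ satisfies \eqref{size}, then $|Tf|\le C\,If$ almost everywhere on $\{f=0\}$.
\end{lemma}

\begin{proof}
The tails of the series $\sum_j f\chi_{E_j}$ tend to zero in $L^q$. Hence their images by $T$ tend to zero almost everywhere along a subsequence, and (a) follows. The set $\{f\ne0\}$ is the union of a null set and countably many disjoint compact sets. Using (a), and \eqref{size} for each one of these compact sets, we get (b).
\end{proof}

Given a weight $w$, from now on we write $E_j=\{2^j\le w<2^{j+1}\}$ and $f_j=f\chi_{E_j}$, for $j\in\Z$.

\begin{lemma}\label{levels}
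Let $1\le p<\infty$ and let $T$ be bounded on $L^p$. Assume that for some $\gamma>1/p$ and $\lambda>1$,
\begin{equation}\label{block}
\|\chi_{\{w>s\}}T(f\chi_{\{w<t\}})\|_{L^p}\lesssim \left(\frac ts\right)^\gamma\|f\|_{L^p}\quad\text{whenever } s\ge\lambda t.
\end{equation}
Then $T$ is bounded on $L^p(w)$. If $T$ is only of weak type $(p,p)$ and \eqref{block} holds with $L^{p,\infty}$ on the left, then $T$ is bounded from $L^p(w)$ to $L^{p,\infty}(w)$.
\end{lemma}

\begin{proof}
Let $\delta=\min(1/p,\gamma-1/p)$. We have
\begin{equation*}
\|\chi_{E_k}Tf_j\|_{L^p(w)}\lesssim 2^{-\delta|k-j|}\|f_j\|_{L^p(w)}.
\end{equation*}
Indeed, removing the weight from both sides costs a factor $2^{(k+1-j)/p}$. After that we use \eqref{block} with $t=2^{j+1}$ and $s=2^{k-1}$ if $2^{k-j-2}\ge\lambda$, and the boundedness of $T$ otherwise. Lemma \ref{basic}(a) and Young's inequality on $\Z$ give the first statement.

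In the weak case the same reasoning gives
\begin{equation*}
w(\{x\in E_k:|Tf_j(x)|>\tau\})\lesssim 2^{-\delta p|k-j|}\tau^{-p}\|f_j\|_{L^p(w)}^p.
\end{equation*}
There is $c>0$ such that almost every $x\in E_k$ with $|Tf(x)|>\tau$ satisfies $|Tf_j(x)|>c\,2^{-\delta|k-j|/2}\tau$ for some $j$. We apply the last estimate at these heights and sum in $k$ and $j$.
\end{proof}

\subsection{Positive dyadic operators}
For a countable family $\cR$ of cubes we set
\begin{equation*}
\cA_\cR f=\sum_{R\in\cR}\av{|f|}{R}\,\chi_R.
\end{equation*}
There are $3^n$ dyadic grids such that every cube is contained in a cube of comparable size from one of them (see \cite{LN19}). Let $\cD^*$ be their union. For any dyadic grid $\cD$ and $x\ne y$ we have
\begin{equation}\label{dyadic}
\sum_{R\in\cD}\frac{\chi_R(x)\chi_R(y)}{|R|}\lesssim\frac1{|x-y|^n}\lesssim\sum_{R\in\cD^*}\frac{\chi_R(x)\chi_R(y)}{|R|}.
\end{equation}

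The next lemma is a form of the Carleson embedding theorem.

\begin{lemma}\label{carleson}
Let $\cR$ be a finite subfamily of a dyadic grid, and let $c_R\ge0$ and $m_R>0$ satisfy $\sum_{R\in\cR,\,R\subset Q}c_R\le\kappa\, m_Q$ for all $Q\in\cR$.

(a) If $a_R=m_R^{-1}\int_R|f|$ and $\beta>0$, then $\sum_{R:\,a_R\le\beta}c_Ra_R^2\le2\kappa\beta\|f\|_{L^1}$.

(b) If $F_R\subset R$ and $|F_R|=m_R$, then $\sum_Rc_R\av{|f|}{F_R}^2\le8\kappa\|f\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Using the hypothesis for the maximal cubes with $a_R>z$ we get
\begin{equation}\label{distr}
\sum_{R:\,a_R>z}c_R\le\frac\kappa z\,\|f\|_{L^1}.
\end{equation}
We multiply by $2z$ and integrate over $(0,\beta)$ to obtain (a). If $\av{|f|}{F_R}>z$, then $m_R^{-1}\int_{R\cap\{|f|>z/2\}}|f|>z/2$. By \eqref{distr}, the sum of $c_R$ over such cubes is at most $2\kappa z^{-1}\int_{\{|f|>z/2\}}|f|$. Multiplying by $2z$ and integrating over $(0,\infty)$ gives (b).
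\end{proof}

Inequality \eqref{kappa} is a dyadic energy condition like that of R.~Kerman and E.~Sawyer in \cite{KS86}. The relation of such conditions to weak-type $(1,1)$ estimates is known in potential theory (see \cite{QV18}). We prove the version that we need.

\begin{lemma}\label{weak}
Let $\cR$ be a subfamily of a dyadic grid, and let $G$ be a measurable set such that
\begin{equation*}
\sum_{R\in\cR,\,R\subset Q}\frac{|R\cap G|^2}{|R|}\le\kappa\,|Q\cap G|\quad\text{for all } Q\in\cR.
\end{equation*}
Then $|\{x\in G:\cA_\cR f(x)>\tau\}|\le4\kappa\tau^{-1}\|f\|_{L^1}$ for all $\tau>0$.
\end{lemma}

\begin{proof}
We may assume that $\kappa>0$, that $\cR$ is finite, and that $m_R=|R\cap G|>0$ for all $R\in\cR$. Let $c_R=m_R^2/|R|$, $\beta=\tau/(2\kappa)$, and $a_R$ as in Lemma \ref{carleson}. The union $\Omega$ of the cubes with $a_R>\beta$ satisfies $|\Omega\cap G|\le\|f\|_{L^1}/\beta$.

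Let $E=\{x\in G\setminus\Omega:\cA_\cR f(x)>\tau\}$. The cubes which meet $E$ have $a_R\le\beta$. We use the Cauchy-Schwarz inequality and Lemma \ref{carleson}(a), once for $f$ and once for $\chi_E$ with $1$ in place of $\beta$:
\begin{equation*}
\tau|E|\le\int_E\cA_\cR f=\sum_{R:\,a_R\le\beta}c_R\,a_R\,\frac{|E\cap R|}{m_R}\le2\kappa\left(\beta\|f\|_{L^1}|E|\right)^{1/2}.
\end{equation*}
Thus both $|E|$ and $|\Omega\cap G|$ are at most $2\kappa\tau^{-1}\|f\|_{L^1}$.
\end{proof}

\subsection{The classes of weights}

\begin{lemma}\label{ainfty}
A weight $u$ is in $A_\infty$ if and only if there exist $r>1$ and $\lambda>1$ such that
\begin{equation}\label{single}
|R\cap\{u>s\}|\lesssim\left(\frac ts\right)^r|R|\quad\text{for } R\in\cL_t(u)\text{ and } s\ge\lambda t.
\end{equation}
In particular, $A_\infty^\Sigma\subset A_\infty$ and $A_p^\Sigma\subset A_p$.
\end{lemma}

\begin{proof}
If $u\in A_q$ with $q>1$ and $R\in\cL_t(u)$, then $\av{u}{R}\lesssim\av{u^{1-q'}}{R}^{1-q}\lesssim t$. The reverse H\"older and Chebyshev inequalities give \eqref{single}.

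Conversely, given $R$, let $t$ be the least number such that $R\in\cL_t(u)$. Then $u\ge t$ on at least half of $R$, so that $t\le2\av{u}{R}$. For $1<\rho<r$, \eqref{single} implies $\av{u^\rho}{R}\lesssim t^\rho$. Hence $u$ is locally integrable and satisfies a reverse H\"older inequality.

Finally, \eqref{cond} implies \eqref{single}, and $w\in A_p$ if and only if $w,\sigma\in A_\infty$.
\end{proof}

\begin{remark}\label{powers}
For $\theta>0$ we have $\kappa_{u^\theta}(s,t)=\kappa_u(s^{1/\theta},t^{1/\theta})$. Therefore, if $u$ satisfies \eqref{cond} with some $r>0$, then $u^\theta\in A_\infty^\Sigma$ for $0<\theta<r$. It follows that the classes $A_p^\Sigma$ increase with $p$, and that $w\in A_p^\Sigma$ implies $w\in A_{p-\epsilon}^\Sigma$ and $w^{1+\epsilon}\in A_p^\Sigma$ for some $\epsilon>0$.
\end{remark}

\section{Necessary condition for operators bounded on all Lebesgue spaces}\label{secnec}

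Positive integral operators are enough to force the condition.

\begin{theorem}\label{teonec}
Let $1<p<\infty$. If every operator in $\cS$ of the form $T_K$ with $K\ge0$ is bounded on $L^p(w)$, then $w\in A_p^\Sigma$.
\end{theorem}

The kernels on which we test the hypothesis are provided by the following lemma.

\begin{lemma}\label{test}
Let $1<p<\infty$, $0<t<s$ and $W=s/t$. Let $A\ge1$ satisfy
\begin{equation}\label{room}
A\,|R\cap\{w>s\}|\le\frac{|R|}2\quad\text{for all } R\in\cL_t(w).
\end{equation}
For every $0<\kappa<\kappa_w(s,t)$ there is a kernel $K\ge0$ such that
\begin{equation*}
[K]\lesssim1,\qquad\|T_K\|_{L^q}\lesssim\kappa A^{1/q'}\quad(1\le q\le\infty),
\end{equation*}
with constants depending only on $n$, and
\begin{equation*}
\|T_K\|_{L^p(w)}\ge\tfrac12\,\kappa\, W^{1/p}A^{1/p'}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $G_R=R\cap\{w>s\}$. There are a cube $Q_0$ and a finite family $\cR_0\subset\cD(Q_0)\cap\cL_t(w)$ of cubes with $|G_R|>0$ such that $\sum_{R\in\cR_0}|G_R|^2/|R|>\kappa|G_{Q_0}|$. Choose $Q\in\cR_0$ to maximize
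\begin{equation*}
\frac1{|G_Q|}\sum_{R\in\cR_0,\,R\subset Q}\frac{|G_R|^2}{|R|}.
\end{equation*}
Adding over the maximal cubes of $\cR_0$ we see that the maximum $\kappa'$ is greater than $\kappa$. A kernel which works for $\kappa'$ works for $\kappa$ after multiplication by $\kappa/\kappa'$, so we may assume that $\kappa=\kappa'$. With $\cR=\{R\in\cR_0:R\subset Q\}$ and $c_R=A|G_R|^2/|R|$ we then have
\begin{equation}\label{packing}
\sum_{R\in\cR,\,R\subset S}c_R\le A\kappa\,|G_S|\quad\text{for all } S\in\cR,
\end{equation}
with equality for $S=Q$.

Starting from the smallest cubes of $\cR$, we select sets $F_R\subset R\cap\{w\le t\}$ such that
\begin{equation*}
|F_R|=A|G_R|,\qquad F_{R'}\subset F_R\quad\text{if } R'\subset R.
\end{equation*}
This is possible because the union of the sets selected for the cubes strictly contained in $R$ has measure at most $A|G_R|$, while $R\cap\{w\le t\}$ has measure at least $A|G_R|$ by \eqref{room}. Set $F=F_Q$, $G=G_Q$, and
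\begin{equation*}
H(x,y)=\sum_{R\in\cR}\frac{\chi_{G_R}(x)\chi_{F_R}(y)}{|R|}.
\end{equation*}
This kernel vanishes outside $G\times F$, it satisfies $[H]\lesssim1$ by \eqref{dyadic}, and $\iint H=A\kappa|G|=\kappa|F|$. For $f,g\ge0$,
\begin{equation}\label{l2H}
\int g\,T_Hf=\sum_{R\in\cR}c_R\av{f}{F_R}\av{g}{G_R}\le8\kappa A^{1/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Here we used the Cauchy-Schwarz inequality and Lemma \ref{carleson}(b) for each factor, noting that the right-hand side of \eqref{packing} is also equal to $\kappa|F_S|$.

For $M=32^2$ define
\begin{equation*}
G'=\Big\{x:\int H(x,y)\,dy>MA\kappa\Big\},\quad F'=\Big\{y:\int H(x,y)\,dx>M\kappa\Big\}.
\end{equation*}
Then $|G'|\le|G|/M$ and $|F'|\le|F|/M$. By \eqref{l2H}, the integral of $H$ over each of the sets $G'\times F$ and $G\times F'$ is at most $A\kappa|G|/4$. Let $K$ be equal to $H$ on $(G\setminus G')\times(F\setminus F')$ and zero elsewhere. We have $\|T_K\|_{L^\infty}\le MA\kappa$ and $\|T_K\|_{L^1}\le M\kappa$, and the bound on $L^q$ follows by interpolation. Moreover,
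\begin{equation*}
\frac{A\kappa|G|}2\le\int_GT_K\chi_F\le\|T_K\|_{L^p(w)}\,w(F)^{1/p}\sigma(G)^{1/p'}.
\end{equation*}
Since $w\le t$ on $F$ and $w>s$ on $G$, we have $w(F)^{1/p}\sigma(G)^{1/p'}\le(A/W)^{1/p}|G|$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teonec}]
For $K\ge0$ and $2\le q\le\infty$ let
\begin{equation*}
N_q(K)=[K]+\|T_K\|_{L^q}+\|T_K\|_{L^{q'}}.
\end{equation*}
We claim that there is a finite $q>\max(p,p')$ such that
\begin{equation}\label{uniform}
\|T_K\|_{L^p(w)}\lesssim N_q(K)\quad\text{for all } K\ge0\text{ with } N_\infty(K)<\infty.
\end{equation}
Otherwise, for every large integer $m$ we find $K_m\ge0$ with $N_\infty(K_m)<\infty$, $N_m(K_m)\le4^{-m}$, and $\|T_{K_m}\|_{L^p(w)}\ge m$. Let $K=\sum_mK_m$. For fixed $1<\rho<\infty$ each $T_{K_m}$ is bounded on $L^\rho$, and by interpolation its norm is at most $4^{-m}$ as soon as $m\ge\max(\rho,\rho')$. Hence $T_K\in\cS$. But $K\ge K_m$ for all $m$, so that $T_K$ is not bounded on $L^p(w)$. This proves the claim.

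The kernels $|Q|^{-1}\chi_{Q\times Q}$ have $N_q\lesssim1$. Thus the averaging operators over cubes are uniformly bounded on $L^p(w)$, which means that $w\in A_p$. By Lemma \ref{ainfty}, $w$ satisfies \eqref{single} with some exponent $r_0>1$. Fix $a$ such that
\begin{equation*}
1<a<\min\Big(r_0,\frac q{q-p}\Big).
\end{equation*}
If $W=s/t$ is large enough, \eqref{room} holds with $A=W^a$. From Lemma \ref{test} and \eqref{uniform} we deduce that for all $0<\kappa<\kappa_w(s,t)$,
\begin{equation*}
\kappa\,W^{1/p+a/p'}\lesssim1+\kappa\,W^{a/q'}.
\end{equation*}
The restriction $a<q/(q-p)$ is equivalent to $a/q'<1/p+a/p'$. Therefore the last term is absorbed by the left-hand side when $W$ exceeds a constant independent of $\kappa$. We obtain \eqref{cond} for $w$ with $r=1/p+a/p'>1$.

Transposing a kernel does not change $N_q$. By duality, \eqref{uniform} also holds with $L^{p'}(\sigma)$ in place of $L^p(w)$, and the same argument gives $\sigma\in A_\infty^\Sigma$.
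\end{proof}

\section{Sufficient condition for operators bounded on all Lebesgue spaces}\label{secsuf}

\begin{theorem}\label{teosuf}
(a) Let $1<p<\infty$ and $w\in A_p^\Sigma$. Then every $T\in\cS$ is bounded on $L^p(w)$.

(b) Let $w\in A_1\cap A_\infty^\Sigma$. Then every operator of weak type $(1,1)$ which satisfies \eqref{size} is bounded from $L^1(w)$ to $L^{1,\infty}(w)$.
\end{theorem}

If $w\in A_p^\Sigma$, we can fix $r>1$ and $\lambda>1$ such that for $s\ge\lambda t$,
\begin{equation}\label{both}
\kappa_w(s,t)\lesssim\left(\frac ts\right)^r,\qquad\kappa_\sigma(t^{1-p'},s^{1-p'})\lesssim\left(\frac ts\right)^{r(p'-1)}.
\end{equation}
The main step in the proof of (a) is a restricted estimate between two distant levels of the weight.

\begin{lemma}\label{restricted}
Let $T\in\cS$, let $w$ satisfy \eqref{both}, and let $\max(p,p')<q<\infty$. Assume that $W=s/t\ge\lambda^2$, and that $F\subset\{w<t\}$ and $G\subset\{w>s\}$ have finite measure. If $f\in L_c^\infty$ and $|f|\le\chi_F$, then
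\begin{equation*}
\int_G|Tf|\lesssim W^{-r/p+rp'/q}\,|F|^{1/p}|G|^{1/p'}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $F$ and $G$ have positive measure. Set
\begin{equation*}
m=W^{-r/p}|F|^{1/p}|G|^{1/p'}\quad\text{and}\quad B=W^{rp'}.
\end{equation*}
We have to bound the integral by a multiple of $mB^{1/q}$.

\textit{Case $|G|\le W^{-r}|F|$.} The boundedness on $L^q$ gives
\begin{equation*}
\int_G|Tf|\lesssim|F|^{\frac1q}|G|^{\frac1{q'}}=|F|^{\frac1p}|G|^{\frac1{p'}}\left(\frac{|G|}{|F|}\right)^{\frac1p-\frac1q}\le mW^{r/q}.
\end{equation*}

\textit{Case $|G|\ge W^{r(p'-1)}|F|$.} Now we use the boundedness on $L^{q'}$:
\begin{equation*}
\int_G|Tf|\lesssim|F|^{\frac1{q'}}|G|^{\frac1q}=|F|^{\frac1p}|G|^{\frac1{p'}}\left(\frac{|F|}{|G|}\right)^{\frac1{p'}-\frac1q}\le mW^{r(p'-1)/q}.
\end{equation*}

\textit{Case $W^{-r}|F|<|G|<W^{r(p'-1)}|F|$.} Define $\theta\in(1,W)$ by $\theta^{rp'}=W^r|G|/|F|$. Then
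\begin{equation}\label{balance}
\left(\frac\theta W\right)^r|F|=\theta^{-r(p'-1)}|G|=m,
\end{equation}
and in particular $|F|,|G|\le mB$. Since $W\ge\lambda^2$, there is $h\in[\lambda t,s/\lambda]$ which differs from $\theta t$ by a factor of at most $\lambda$. We split the cubes at this level, and set
\begin{equation*}
\cA^-=\cA_{\cD^*\cap\cL_h(w)},\qquad\cA^+=\cA_{\cD^*\setminus\cL_h(w)}.
\end{equation*}
If $R\notin\cL_h(w)$, then $w>h$ on more than half of $R$, so that $R\in\cL_{h^{1-p'}}(\sigma)$. In each of the $3^n$ grids we apply Lemma \ref{weak} to $\cA^-$ with the set $\{w>s\}\supset G$, and to $\cA^+$ with the set $\{\sigma>t^{1-p'}\}\supset F$. Using \eqref{both} and \eqref{balance} we get for all $\tau>0$
\begin{equation}\label{twoweak}
\aligned
|\{x\in G:\cA^-\chi_F(x)>\tau\}|&\lesssim\kappa_w(s,h)\frac{|F|}\tau\lesssim\frac m\tau,\\
|\{y\in F:\cA^+\chi_G(y)>\tau\}|&\lesssim\kappa_\sigma(t^{1-p'},h^{1-p'})\frac{|G|}\tau\lesssim\frac m\tau.
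\endaligned
\end{equation}
Let $G'\subset G$ and $F'\subset F$ be the sets in \eqref{twoweak} for $\tau=1$. We have
\begin{equation*}
\int_G|Tf|\le\int_{G'}|Tf|+\int_G|T(f\chi_{F'})|+\int_{G\setminus G'}|T(f\chi_{F\setminus F'})|.
\end{equation*}
By the boundedness on $L^q$ and on $L^{q'}$, the first two terms are controlled by
\begin{equation*}
|F|^{1/q}|G'|^{1/q'}+|F'|^{1/q'}|G|^{1/q}\lesssim mB^{1/q}.
\end{equation*}
As $F$ and $G$ are disjoint, Lemma \ref{basic}(b) applies to the third term. Together with \eqref{dyadic} and the symmetry of the kernel of $\cA^+$, it gives
\begin{equation*}
\int_{G\setminus G'}|T(f\chi_{F\setminus F'})|\lesssim\int_{G\setminus G'}\cA^-\chi_F+\int_{F\setminus F'}\cA^+\chi_G.
\end{equation*}
Both integrands on the right are at most $1$ on their domains of integration. By \eqref{twoweak}, each integral is bounded by a multiple of
\begin{equation*}
\int_0^1\min\Big(mB,\frac m\tau\Big)\,d\tau=m(1+\log B)\lesssim mB^{1/q}.\qedhere
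\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{teosuf}]
For $0<t<s$ let $W=s/t$ and $Uf=\chi_{\{w>s\}}T(f\chi_{\{w<t\}})$. We check the hypothesis of Lemma \ref{levels}.

(a) Take $q>\max(p,p')$ so large that $\gamma_0=r/p-rp'/q>1/p$, and assume $W\ge\lambda^2$. Let $F$ and $G$ be arbitrary sets of finite measure and $|f|\le\chi_F$. From Lemma \ref{restricted} and the unweighted estimates, $\int_G|Uf|$ is bounded by a multiple of each of the quantities
\begin{equation*}
W^{-\gamma_0}|F|^{1/p}|G|^{1/p'},\qquad|F|^{1/q'}|G|^{1/q},\qquad|F|^{1/q}|G|^{1/q'}.
\end{equation*}
Choose $\epsilon>0$ such that $\gamma=(1-\epsilon)\gamma_0>1/p$. We take the geometric mean of the first quantity and each of the others, with exponents $1-\epsilon$ and $\epsilon$. This yields $1<p_0<p<p_1<\infty$, independent of $s$ and $t$, such that
\begin{equation*}
\int_G|Uf|\lesssim W^{-\gamma}|F|^{1/p_i}|G|^{1/p_i'},\qquad i=0,1.
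\end{equation*}
Thus the sublinear operator $W^\gamma U$ is of restricted weak types $(p_0,p_0)$ and $(p_1,p_1)$, uniformly in $s$ and $t$. By the Marcinkiewicz theorem for restricted weak types (\cite[Theorem 1.4.19]{Gr14}), $\|Uf\|_{L^p}\lesssim W^{-\gamma}\|f\|_{L^p}$ for simple $f\in L_c^\infty$. Since $T$ is bounded on $L^p$, this extends to all $f\in L_c^\infty$, and \eqref{block} holds.

(b) Let $C_1$ be the $A_1$ constant of $w$. If $|R\cap\{w<t\}|>0$, then $\av{w}{R}\le C_1t$, and hence $R\in\cL_h(w)$ for $h=2C_1t$. By Lemma \ref{basic}(b) and \eqref{dyadic},
\begin{equation*}
|Uf|\lesssim\chi_{\{w>s\}}\,\cA_{\cD^*\cap\cL_h(w)}f.
\end{equation*}
Lemma \ref{weak} and \eqref{cond} give $\|Uf\|_{L^{1,\infty}}\lesssim W^{-r}\|f\|_{L^1}$ for $W\ge2C_1\lambda$. This is the weak form of \eqref{block}.
\end{proof}

Theorems \ref{teonec} and \ref{teosuf} together give our main result.

\begin{corollary}\label{main}
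Let $1<p<\infty$. Every operator in $\cS$ is bounded on $L^p(w)$ if and only if $w\in A_p^\Sigma$.
\end{corollary}

The sufficiency applies, for instance, to the oscillatory singular integrals with a rough radial factor discussed in \cite[Subsection 2.1]{CP26}, for which an $A_p$ theory does not seem to be available.

\section{Kernels satisfying the H\"ormander condition}\label{sechor}

We call $T$ a \emph{H\"ormander operator} if it is linear, bounded on $L^2$, and given outside the support of $f$ by a kernel $K$ such that $|K(x,y)|\le C|x-y|^{-n}$ and
\begin{equation*}
\sup_{y,z}\int_{|x-y|\ge2|y-z|}\big(|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\big)\,dx<\infty.
\end{equation*}
By the classical Calder\'on-Zygmund theory these operators belong to $\cS$. The extra regularity enlarges the class of weights at most by a limiting case.

\begin{theorem}\label{teohor}
Let $1<p<\infty$. If all the H\"ormander operators are bounded on $L^p(w)$, then $w\in A_p$, and both $w$ and $\sigma$ satisfy \eqref{cond} with $r=1$. In particular, $w^\theta\in A_p^\Sigma$ for $0<\theta<1$.
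\end{theorem}

\begin{proof}
If $K\ge0$ and $N_\infty(K)<\infty$, then after a change on a null set the integrals of $K$ in each variable are uniformly bounded, and $T_K$ is a H\"ormander operator. Summing kernels as in the proof of Theorem \ref{teonec} we get \eqref{uniform} with $q=\infty$, and from it $w\in A_p$.

Fix $0<\epsilon<1$. For $W=s/t$ large enough, $A=\epsilon W$ is at least $1$ and satisfies \eqref{room}, due to \eqref{single}. Lemma \ref{test} gives
\begin{equation*}
\epsilon^{1/p'}\kappa\,W\le C(1+\epsilon\,\kappa\,W)\quad\text{for } 0<\kappa<\kappa_w(s,t),
\end{equation*}
with $C$ independent of $\epsilon$. If $\epsilon$ is chosen so that $2C\epsilon^{1/p}\le1$, we conclude that $\kappa_w(s,t)\lesssim1/W$. The estimate for $\sigma$ follows by transposition, and the last statement from Remark \ref{powers}.
\end{proof}

With Theorem \ref{teosuf} and Remark \ref{powers} we arrive at another description of our class.

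\begin{corollary}
A weight $w$ is in $A_p^\Sigma$ if and only if there is $\epsilon>0$ such that all the H\"ormander operators are bounded on $L^p(w^{1+\epsilon})$.
\end{corollary}

The kernels of Lemma \ref{test} are not translation invariant, and we do not claim that \eqref{cond} is necessary for convolution operators. The next example shows that $A_p$ is not sufficient for them either. Let $d(x)=\dist(x,\Z^n)$. For $-n<\alpha<n(p-1)$ the weight $d^\alpha$ is in $A_p$, because it is periodic and behaves like a power weight on cubes of side at most $1$. In particular, $\log d\in BMO$.

\begin{proposition}\label{example}
There is $k\in L^1(\rn)$ with $0\le k(x)\le|x|^{-n}$ such that $Tf=k*f$ is unbounded on $L^p(d^\alpha)$ for all $1<p<\infty$ and all $\alpha\ne0$. Moreover, the commutator $[\log d,T]$ is unbounded on $L^p$ for all $1<p<\infty$.
\end{proposition}

\begin{proof}
Let $e=(1/2,0,\dots,0)$. For a large integer $N$ let $\delta=N^{-1/n}<1/8$. Define $k_N(x)=|x|^{-n}$ if $1<|x|<2^N$ and $d(x-e)<2\delta$, and $k_N(x)=0$ otherwise. Then $\|k_N\|_{L^1}\lesssim N\delta^n=1$. The sets
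\begin{equation*}
G=\{|x|<2^{N-1}:d(x)<\delta\},\qquad F=\{|x|<2^{N-1}:d(x-e)<\delta\}
\end{equation*}
have comparable measures, and $1/4\le d\le3/4$ on $F$. Since $2e\in\Z^n$, if one of the points $x,y$ is in $F$, the other is in $G$, and $|x-y|>1$, then $k_N(x-y)=|x-y|^{-n}$.

For $|x|<2^{N-1}$ and $1\le j\le N-2$, the set of points $y$ with $|y|<2^{N-1}$ and $2^j<|x-y|<2^{j+1}$ contains a ball of radius $2^{j-1}$. If $j$ exceeds a dimensional constant, each of $F$ and $G$ meets this ball in measure comparable to $2^{jn}\delta^n$. Summing in $j$ we obtain
\begin{equation*}
k_N*\chi_F\gtrsim1\ \text{ on } G,\qquad k_N*\chi_G\gtrsim1\ \text{ on } F.
\end{equation*}

Let $k=\sum_{m\ge m_0}m^{-2}k_{N_m}$, with $N_m=2^{m^3}$ and $m_0$ large. Consider the sets $F$ and $G$ for $N=N_m$. Testing on $\chi_F$ if $\alpha<0$ and on $\chi_G$ if $\alpha>0$, we get $\|T\|_{L^p(d^\alpha)}\gtrsim m^{-2}N_m^{|\alpha|/(np)}$. For $x\in G$ and $y\in F$ we have $\log d(y)-\log d(x)\gtrsim m^3$, so that $|[\log d,T]\chi_F|\gtrsim m$ on $G$. Both statements follow by letting $m$ tend to infinity.
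\end{proof}

\section{Operators bounded for a single exponent}\label{secsingle}

We return to the hypotheses of \cite{St57} and \cite{SW94}. The operator $P_\lambda$ was defined in \eqref{defP}.

\begin{theorem}\label{teosingle}
Let $1\le p<\infty$ and let $w$ be a weight.

(a) Every operator which satisfies \eqref{size} and is bounded on $L^p$ is bounded on $L^p(w)$ if and only if $P_\lambda$ is bounded on $L^p(w)$ for some $\lambda>1$.

(b) Every operator which satisfies \eqref{size} and is of weak type $(p,p)$ is bounded from $L^p(w)$ to $L^{p,\infty}(w)$ if and only if $P_\lambda$ is bounded between these spaces for some $\lambda>1$.
\end{theorem}

\begin{proof}
We begin with the sufficiency. Let $g_k=f\chi_{\{\lambda w\ge2^k\}}$. The function $f-g_k$ vanishes on $E_k$, and if it does not vanish at $y$, then $\lambda w(y)<w(x)$ for all $x\in E_k$. By Lemma \ref{basic}(b),
\begin{equation*}
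|Tf|\le C\,P_\lambda f+\sum_k\chi_{E_k}|Tg_k|.
\end{equation*}
Using the unweighted estimate on each $E_k$, the $p$-th power of the norm of the last sum, in $L^p(w)$ or in $L^{p,\infty}(w)$ according to the case, is controlled by
\begin{equation*}
\sum_k2^{k}\int|g_k|^p=\int|f|^p\sum_{k:\,2^k\le\lambda w}2^k\le2\lambda\int|f|^pw.
\end{equation*}

We now prove the necessity. For $K\ge0$ denote by $\mathcal N(K)$ and $\mathcal N_w(K)$ the unweighted and the weighted norm of $T_K$, of strong type in (a) and of weak type in (b). There is $C_0$ such that
\begin{equation}\label{uniform2}
\mathcal N_w(K)\le C_0\big([K]+\mathcal N(K)\big)\quad\text{for all } K\ge0.
\end{equation}
If not, we add kernels $K_m$, $m\ge1$, with $[K_m]+\mathcal N(K_m)\le4^{-m}$ and $\mathcal N_w(K_m)\ge m$, and contradict the hypothesis. (In the weak case, note that $\sum_mT_{K_m}|f|>\tau$ implies $T_{K_m}|f|>2^{-m}\tau$ for some $m$.)

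Given $\lambda>1$ and $L>1$, let $K$ be the kernel of $P_\lambda$ restricted to the set where $|x|,|y|<L$, $|x-y|>1/L$, and $w(x)<Lw(y)$. The norm of $T_K$ on $L^p(w)$ is the norm on $L^p$ of the operator with kernel $K(x,y)(w(x)/w(y))^{1/p}$. This kernel is bounded and compactly supported, so that $\mathcal N_w(K)<\infty$ in both cases. It is also at least $\lambda^{1/p}K$, and hence $\mathcal N(K)\le\lambda^{-1/p}\mathcal N_w(K)$ in case (a).

In case (b) we have
\begin{equation*}
|\{x\in E_k:|T_Kf_j(x)|>\tau\}|\le2^{j+1-k}\,\mathcal N_w(K)^p\,\tau^{-p}\|f_j\|_{L^p}^p,
\end{equation*}
and the left-hand side vanishes unless $2^{k+1-j}>\lambda$. We use this at the heights $c\,2^{-(k-j)/(2p)}\tau$ and sum as in Lemma \ref{levels}. The result is $\mathcal N(K)\le C_p\lambda^{-1/(2p)}\mathcal N_w(K)$.

In either case we can fix $\lambda$, independent of $L$, such that $C_0\,\mathcal N(K)\le\mathcal N_w(K)/2$. Then \eqref{uniform2} gives $\mathcal N_w(K)\le2C_0$, and we let $L$ tend to infinity.
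\end{proof}

Up to a limiting case, the condition in (a) can be checked on cubes. For $1<p<\infty$ and $s>t$, let $B(s,t)$ be the least constant such that
\begin{equation*}
\|\chi_G\,I\chi_F\|_{L^p}\le B(s,t)|F|^{1/p},\qquad\|\chi_F\,I\chi_G\|_{L^{p'}}\le B(s,t)|G|^{1/p'}
\end{equation*}
whenever $F=Q\cap\{w<t\}$ and $G=Q\cap\{w>s\}$ for a cube $Q$.

\begin{corollary}
Let $1<p<\infty$. The estimate $B(s,t)\lesssim(t/s)^\gamma$ for large $s/t$ is necessary for the properties in Theorem \ref{teosingle}(a) if $\gamma=1/p$, and is sufficient if $\gamma>1/p$.
\end{corollary}

\begin{proof}
Let $Vf=\chi_{\{w>s\}}I(f\chi_{\{w<t\}})$. For $s\ge\lambda t$ we have $Vf\le P_\lambda(f\chi_{\{w<t\}})$. Hence the boundedness of $P_\lambda$ on $L^p(w)$ implies $B(s,t)\le\|V\|_{L^p}\lesssim(t/s)^{1/p}$.

For the converse we use the two-weight theorem for positive dyadic operators (\cite{LSU09}). It says that for a dyadic grid $\cD$ and locally integrable $\mu,\nu\ge0$, the norm of $f\mapsto\cA_\cD(f\mu)$ from $L^p(\mu)$ to $L^p(\nu)$ is comparable to
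\begin{equation*}
\sup_{Q\in\cD}\frac{\|\cA_{\cD(Q)}\mu\|_{L^p(\nu)}}{\mu(Q)^{1/p}}+\sup_{Q\in\cD}\frac{\|\cA_{\cD(Q)}\nu\|_{L^{p'}(\mu)}}{\nu(Q)^{1/p'}}.
\end{equation*}
With $\mu=\chi_{\{w<t\}}$, $\nu=\chi_{\{w>s\}}$, and \eqref{dyadic}, it gives $\|V\|_{L^p}\lesssim B(s,t)$. Lemmas \ref{basic}(b) and \ref{levels} finish the proof.
\end{proof}

\section{Distance weights}\label{secdist}

We start with a geometric sufficient condition. We say that a weight $w$ is \emph{porous} if there exist $\lambda>1$ and $c>0$ such that every cube $Q$ contains a cube $R$ with $\ell(R)\ge c\,\ell(Q)$ and
\begin{equation}\label{flat}
\esssup_Rw\le\lambda\essinf_Rw.
\end{equation}

\begin{proposition}\label{porous}
Let $1<p<\infty$ and let $w\in A_p$ be porous. Then every operator which satisfies \eqref{size} and is bounded on $L^p$ is bounded on $L^p(w)$.
\end{proposition}

\begin{proof}
Let $\cR$ be the family of the cubes in $\cD^*$ for which \eqref{flat} fails. For almost every pair $(x,y)$ with $\lambda w(y)<w(x)$, all the cubes of $\cD^*$ containing both points are in $\cR$. Hence $P_\lambda f\lesssim\cA_\cR f$ by \eqref{dyadic}.

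Property \eqref{flat} passes to subcubes, and there is an integer $g$ such that every cube has a dyadic subcube of generation $g$ satisfying it. Therefore the cubes of generation $lg$ in $\cD(Q)$ for which it fails cover a measure of at most $(1-2^{-ng})^l|Q|$. It follows that $\sum_{R\in\cR\cap\cD(Q)}|R|\lesssim|Q|$ for all $Q\in\cD^*$. A dyadic family with this packing property is sparse, and the corresponding operator is bounded on $L^p(w)$ for $w\in A_p$ (see \cite{LN19} and \cite{CMP12}). Thus $P_\lambda$ is bounded on $L^p(w)$, and Theorem \ref{teosingle} applies.
\end{proof}

The weights of Soria and Weiss are porous, since every cube contains a cube of comparable size on which $|x|$ varies by a factor of at most $2$. So is $|P|$ for a polynomial $P\not\equiv0$, because $|\nabla P|\lesssim\ell(Q)^{-1}\sup_Q|P|$ on $Q$. Products and real powers of porous weights are porous. Nevertheless, porosity is not necessary. If $\{x_k\}$ is dense and $0<\beta<n$, adding translates of Stein's inequality shows that the conclusion holds for $\sum_k2^{-k}|x-x_k|^{-\beta}$, which is unbounded on every cube.

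For a nonempty closed set $E$ let $d_E(x)=\dist(x,E)$. The set $E$ is porous if $\sup_Qd_E\gtrsim\ell(Q)$ for every cube $Q$. We use two known facts. First, $E$ is porous if and only if $\dim_AE<n$ (\cite{Lu98}). Second, for porous $E$ the weight $d_E^\alpha$ is in $A_p$ if and only if \eqref{range} holds (\cite[Theorem 1.1]{DILTV19}). The example $E=\Z^n$ shows that $A_p$ by itself does not imply the porosity of $E$.

\begin{theorem}\label{teodist}
Let $E$ be a nonempty closed set of measure zero, $\alpha\ne0$, and $1<p<\infty$. The following statements are equivalent.
\begin{enumerate}
\item Every operator which satisfies \eqref{size} and is bounded on $L^p$ is bounded on $L^p(d_E^\alpha)$.
\item Every operator in $\cS$ is bounded on $L^p(d_E^\alpha)$.
\item Every H\"ormander operator is bounded on $L^p(d_E^\alpha)$.
\item The exponent $\alpha$ is in the range \eqref{range}.
\end{enumerate}
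\end{theorem}

\begin{proof}
If (4) holds, then $\dim_AE<n$, so that $E$ is porous and $d_E^\alpha\in A_p$. Since $d_E$ is $1$-Lipschitz, the weight $d_E^\alpha$ is porous, and Proposition \ref{porous} gives (1). Clearly (1) implies (2), and (2) implies (3).

Assume (3). By Theorem \ref{teohor} we have $d_E^\alpha\in A_p$, and it only remains to show that $E$ is porous. The same theorem gives $d_E^{\alpha/2}\in A_p^\Sigma$. Hence, whatever the sign of $\alpha$, there is $\beta>0$ such that $u=d_E^{-\beta}\in A_\infty^\Sigma$. Let $\lambda$ be as in \eqref{cond} for $u$.

Since $\log d_E\in BMO$, by Chebyshev's inequality there is $M>1$ with the following property: for every cube $Q$ there is $a>0$ such that the set $H=Q\cap\{a\le d_E\le Ma\}$ satisfies $|H|\ge3|Q|/4$. As $a\le\sup_Qd_E$, it is enough to prove that $\ell(Q)\lesssim a$.

Consider a generation of $\cD(Q)$ whose side length is at least $16nMa$. Its cubes $R$ with $|R\cap H|\ge|R|/2$ cover at least half of $Q$, and they belong to $\cL_t(u)$ for $t=a^{-\beta}$. Fix one of them. The points of $R$ within distance $2Ma$ of its boundary have measure at most $|R|/4$. Each of the remaining points of $R\cap H$ is within distance $Ma$ of the set
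\begin{equation*}
E_R=\{z\in E:B(z,Ma)\subset R\}.
\end{equation*}
Take a maximal $2Ma$-separated subset $\{z_1,\dots,z_N\}$ of $E_R$. The closed balls with centers $z_i$ and radius $3Ma$ cover a set of measure at least $|R|/4$, so that $Na^n\gtrsim|R|$. The balls $B(z_i,\lambda^{-1/\beta}a)$ are disjoint and contained in $R\cap\{u>\lambda t\}$. Therefore,
\begin{equation*}
|R\cap\{u>\lambda t\}|\ge c\,|R|,
\end{equation*}
with $c>0$ depending only on $n$, $M$, $\lambda$ and $\beta$.

Consequently, each generation of this kind contributes at least $c^2|Q|/2$ to the sum in \eqref{kappa} for $s=\lambda t$. By \eqref{cond} the whole sum is at most $C|Q|$. The number of such generations is thus bounded independently of $Q$, and this means that $\ell(Q)\lesssim a$.
\end{proof}

\end{document}
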